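\documentclass[aps,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Ising model with a magnetic field: the expansions to all orders\\ and the absence of difference-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study the free energy of the square lattice Ising model as a series in $x=\exp(-J/(kT))$ and $z=\exp(B/(kT))$. The expansion in $(z^2+x^8)^{-k}$, found by Meissner et al.\ for $k\le29$, is proved for every $k$. All its exponents are shown to be optimal, and it converges absolutely at every temperature and every $B\ge0$. For the expansion in $x$ we prove that the patterns in the highest powers of $1/z$ continue to all orders. They are generated by a sum over rectangles with one bulk, one side and one corner series, and we give the first correction in closed form. It follows that the free energy satisfies no algebraic partial differential equation in temperature and field, even if the equation may also contain the shifts $x^4\to x^4z^{-2\ell}$.
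\end{abstract}
\maketitle

\section{Introduction}
\noindent
Ising solved the chain in 1925 \cite{EI}. For the square lattice without a field, Onsager obtained the free energy in 1944 \cite{LO} and Yang derived the magnetization in 1952 \cite{CNY}. In a field, the main source of exact information has been series expansions \cite{Domb,BE}. Meissner, Ircha, Olszewski, Ruta and S{\l}apek \cite{M} carried them to $x^{88}$ and $z^{-60}$ and observed two regularities. In the variable $(z^2+x^8)^{-1}$ the coefficients contain growing powers of $1-x^4$. In the variable $x$ the coefficients are polynomials whose extreme terms stabilize to two infinite products, with signs of further patterns behind them.

The products count rectangles with Young diagrams removed from the corners, as was known for polygons \cite{PO} and polyominoes \cite{Kurz}. Luo and Tian \cite{LT2} proved this stabilization for the free energy at even orders in $x^4$. They also proved that at each fixed $z>1$ the free energy satisfies no algebraic ordinary differential equation in $x$ \cite{LT1,LT2}. Their theorem leaves open equations that involve derivatives in the field. In \cite{LT1} they name difference equations, with the shift $x^4\to x^4z^{-2}$, as a remaining route to a solution. Algebraic partial differential equations have been excluded for a different system, the anisotropic cubic lattice in zero field \cite{LLQS,MD}.

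We prove three theorems. Theorem 1 establishes the main formula of \cite{M} to all orders, with optimal exponents and with convergence in the whole physical region. Theorem 2 gives the structure of all corrections to the two products. Theorem 3 deduces that no algebraic equation connects the free energy, its partial derivatives and their shifts. The leading products do not suffice for this, because a shift operator can annihilate them.

Several tools are borrowed. The divisibility comes from the classical expansion in $1-x^4$ \cite{Domb}. Duplication of columns is Rechnitzer's method \cite{R}, and the splitting at cuts is the usual renewal argument. Linearization of a minimal relation is used in \cite{LLQS,MD}, and the last step of our proof of Theorem 3 has a counterpart in \cite{MD}. The form of Theorem 2 is the one suggested by droplet theory \cite{F}.

\section{Basic considerations}
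\noindent
On $\Z^2$ let $H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j-B\sum_i\sigma_i$ with $J>0$ and $B\ge0$. Put
\begin{equation}
x=e^{-\beta J},\quad z=e^{\beta B},\qquad u=x^4,\quad q=z^2,\quad \mu=1/q .
\end{equation}
A finite set $S$ of reversed spins, containing $e(S)$ bonds, has weight $u^{h(S)}\mu^{|S|}$, where $h(S)=2|S|-e(S)$ is half its perimeter. Let $Z_V$ be the sum of these weights over $S\subset V$, and let
\begin{equation}
f=\lim_{V\uparrow\Z^2}|V|^{-1}\ln Z_V=\sum_{N\ge2}c_N(\mu)u^N=\sum_{m\ge1}\psi_m(u)\mu^m .
\end{equation}

We use the Mayer expansion \cite{SS}. For a gas of objects with pairwise exclusion, $\ln Z$ is the sum over $k$-tuples of objects of $\varphi/k!$ times the product of their weights. Here $\varphi$ is the sum of $(-1)^{\#\text{edges}}$ over the connected spanning subgraphs of the exclusion graph. It vanishes unless that graph is connected, in which case the tuple is called a cluster and $\varphi$ has sign $(-1)^{k-1}$. It factorizes over subgraphs joined at a single vertex. For $Z_V$ the objects are droplets, that is, connected sets, which exclude each other when they overlap or are adjacent. Thus $f$ is a sum over clusters of droplets up to translation.

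For $0<u\le1$ the partition function of a torus is $\prod_j(1-\zeta_j\mu)$ with $|\zeta_j|=1$, by the Lee--Yang theorem \cite{LY}. Hence $|\psi_m|\le1/m$ on $[0,1]$. Since $\deg\psi_m\le2m$, Bernstein's bound for polynomials off an interval shows that $f$ is holomorphic near $[0,1]\times\{|\mu|<1\}$.

The first observation of \cite{M}, made for $k\le29$, is that
\begin{equation}\label{Mk}
z^2e^f=z^2+x^8+\sum_{k\ge1}\frac{(1-u)^{\lfloor k/2\rfloor+1}\,u^{l}\,M_k(u)}{(z^2+x^8)^k},\qquad l=\lfloor\sqrt{4k+3}\rfloor+1,
\end{equation}
with integer polynomials $M_k$. The second concerns the polynomials defined by
\begin{equation}
[u^{2k}]e^f=\mu^{k^2}P^s_k(q),\qquad [u^{2k+1}]e^f=2\mu^{k(k+1)}P^r_k(q).
\end{equation}
Their first $k$ terms were found to agree with two products, which by Jacobi's triple product identity are
\begin{equation}
A^s=\Pi^4\sum_{j\in\Z}q^{j^2},\qquad A^r=\Pi^4\sum_{j\ge0}q^{j(j+1)},\qquad \Pi=\prod_{i\ge1}\frac1{1-q^i}.
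\end{equation}

Statements about these coefficients are made in the field $K=\C((q))$ of formal Laurent series. The symbol $O(q^r)=O(\mu^{-r})$ denotes a series with no power of $q$ below $q^r$. For polynomials over $K$ it applies to each coefficient. Constants $C$ may depend on the order $R$ of an expansion, but not on the indices that tend to infinity.

\section{Combinatorial and symbolic methods}
\noindent
The number $h(S)$ is the number of maximal vertical runs of $S$ plus the number of maximal horizontal runs. Give each vertical run the weight $s$ and each horizontal run the weight $t$. Then $f$ becomes $\sum c_{mn}(\mu)s^mt^n$, with
\begin{equation}
c_{mn}=c_{nm},\qquad c_N=\sum_{m+n=N}c_{mn}.
\end{equation}
A cluster contributing to $c_{mn}$ occupies at most $m$ columns, each with at most $n$ cells counted with multiplicity. Only the rectangle attains both bounds. So $e_{mn}:=q^{mn}c_{mn}=1+O(q)$ for $m,n\ge1$.

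\begin{center}Columns\end{center}

\begin{lemma}
For $n>2r\ge0$ there are polynomials $\pi_r(m;n)\in K[m]$ of degree at most $r$ such that
\begin{equation}\label{col}
e_{mn}=\sum_{r<R}q^{rm}\pi_r(m;n)+O(q^{Rm})\qquad(n\ge2R,\ m\ge1).
\end{equation}
For each $j\ge1$ there are $\rho_j,\kappa_j\in K[t]$ with $\kappa_j(0)=1$ and
\begin{equation}\label{pure}
\sum_{r<j}\pi_r(m;j+r)\,t^r\equiv\rho_j(t)\,\kappa_j(t)^m\pmod{t^j}.
\end{equation}
\end{lemma}

\proof A column of a cluster has type $(I,L)$ if the droplets together have $I$ vertical runs and $L$ cells in it. It carries the weight $X=s^I\mu^L$. If the cluster has $n$ horizontal runs, then $I\ge1$ and $L\le n$.

Duplicating a column in all droplets at once preserves $n$, the connectedness of each droplet and the exclusion graph. So does the reverse operation. Call a cluster reduced if no two consecutive columns are identical. Between distinct columns a horizontal run begins or ends, so there are finitely many reduced clusters with given $n$. Therefore
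\begin{equation}\label{har}
H_n(s):=\sum_mc_{mn}s^m=\sum_{\text{reduced}}\frac{\varphi}{k!}\prod_{\text{columns}}\frac X{1-X}
\end{equation}
is a rational function of $s$. Define $\mu^{(n-r)m}\pi_r(m;n)$ as the coefficient of $s^m$ in its polar part at $s=q^{n-r}$. Then $\pi_r$ is a polynomial in $m$.

Give $K$ its $q$-adic absolute value and expand (\ref{har}) in a Laurent series $\sum F_ms^m$ on the circle $|s|=\varrho=|q|^{n-R+\varepsilon}$, where $0<\varepsilon<1$. The norm $\max|F_m|\varrho^m$ is ultrametric and submultiplicative. Since $n\ge2R$, the norm of $X$ exceeds $1$ if $I=1$ and $L>n-R$, and is less than $1$ otherwise. So each factor is either $-\sum_{i\ge0}X^{-i}$ or $\sum_{i\ge1}X^i$, and has norm at most $1$. Hence $|F_m|\le\varrho^{-m}$. For $m\ge1$, $F_m$ is $c_{mn}$ minus the contributions of the poles inside the circle, which are $s=q^{n-r}$ with $r<R$. Letting $\varepsilon\to0$ gives (\ref{col}).

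Now fix $j$ and work modulo $t^{2j}$. Call a column of type $(1,j)$ a cut. A droplet containing a cut has at least $j$ horizontal runs, so all cuts of a cluster lie in one droplet. They split the cluster into a left end, bridges between consecutive cuts, and a right end.

The droplet containing the cuts is connected exactly when each of its pieces, taken with the adjoining cuts, is connected. Other droplets lying in different pieces do not exclude each other. Thus $\varphi$ factorizes over the pieces, and counting orderings replaces $1/k!$ by one inverse factorial for each piece. Assign each factor $t$ to the column where its run begins. Summing over the pieces gives
\begin{equation}\label{ren}
\sum_nH_nt^n\equiv\mathcal F+\frac{t^j\mathcal E}{1-s\mu^j\mathcal M}\pmod{t^{2j}} .
\end{equation}
Here $\mathcal F$ sums the clusters without cuts, $t^j\mathcal E$ the two ends together with the first cut, and $\mathcal M$ the bridges. A bridge in which no run begins consists of two identical adjacent cuts, so $\mathcal M=1+O(t)$.

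To the order needed, the $t$-coefficients of $\mathcal F,\mathcal E,\mathcal M$ are finite sums as in (\ref{har}), whose denominators have $(I,L)\ne(1,j)$ and $L<2j$. They are therefore regular at $s=q^j$. By Hensel's lemma, modulo $t^j$ the denominator in (\ref{ren}) equals $1-s\mu^j\kappa_j(t)$ times a regular invertible factor, with $\kappa_j(0)=1$. So the polar part of (\ref{ren}) at $s=q^j$ has the form $t^j\rho_j(t)/(1-s\mu^j\kappa_j(t))$. This proves (\ref{pure}), which also gives $\deg\pi_r\le r$. \qed

\begin{center}Rows and columns together\end{center}

We say that a sequence $y_n\in K$ has the expansion $\sum_{i\ge0}q^{in}y_i(n)$, with $y_i\in K[n]$, if for every $R$ the terms with $i<R$ give $y_n$ up to $O(q^{Rn-C})$ for large $n$. A nonzero polynomial over $K$ has the same $q$-order at all large integers. Expansions are therefore unique. They can be added and multiplied.

\begin{lemma}
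There are polynomials $G_{ir}\in K[a,b]$, with $G_{ir}(a,b)=G_{ri}(b,a)$, such that for every $R$ and all large $m,n$
\begin{equation}\label{joint}
c_{mn}=\sum_{i,r<R}\mu^{(m-i)(n-r)}G_{ir}(m-i,n-r)+O\big(\mu^{mn-R\min(m,n)+C}\big).
\end{equation}
As a sequence in $j$, the polynomial $\pi_r(m;j+r)$ has the expansion $\sum_iq^{ij}G_{ir}(m-i,j)$.
\end{lemma}

\proof Fix $R>r$. Let $\mathsf E$ be the shift $n\to n+1$ and put $\Delta=\prod_{i<R}(\mathsf E-q^i)^R$. Its kernel consists of the sequences $\sum_{i<R}q^{in}y_i(n)$ with $\deg y_i<R$. By (\ref{col}) with $m$ and $n$ exchanged, $\Delta e_{mn}=O(q^{Rn})$ for all $m\ge2R$.

An element of the kernel is determined linearly by $R^2$ consecutive values. Applying this in the variable $m$ to the sum in (\ref{col}) gives polynomials $\lambda_{rl}\in K[\xi]$, depending only on $R$, with
\begin{equation}
q^{rM}\pi_r(M+\xi;n)=\sum_{l=1}^{R^2}\lambda_{rl}(\xi)\,e_{M+l,n}+O(q^{RM-C})\qquad(M,n\ge2R).
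\end{equation}
Apply $\Delta$ with $M$ fixed, and then set $M=n$. An integer translation of $\xi$ does not affect the estimate, so
\[
\Delta\pi_r(\,\cdot\,;n)=O(q^{R'n-C}),\qquad R'=R-r .
\]
If $g_n=O(q^{R'n-C})$ for $n\ge n_0$, the equation $(\mathsf E-q^i)y=g$ has a solution of the same order. It is $-\sum_{l\ge n}q^{i(n-1-l)}g_l$ for $i<R'$, and $\sum_{n_0\le l<n}q^{i(n-1-l)}g_l$ for $i\ge R'$. Hence each coefficient of $\pi_r(\,\cdot\,;n)$ differs from an element of the kernel by $O(q^{R'n-C})$.

Since $R$ is arbitrary, $\pi_r(m;n)$ has an expansion $\sum_iq^{in}\pi_{ri}(m,n)$. Put $G_{ir}(m-i,n-r)=q^{ir}\pi_{ri}(m,n)$. This gives the last assertion, and (\ref{col}) gives (\ref{joint}).

On the line $m=n+l$, formula (\ref{joint}) determines $\sum_{i+r=d}q^{rl}\pi_{ri}(n+l,n)$ for every $d$. As $l$ varies, these sums determine each $\pi_{ri}$. So the $G_{ir}$ are unique, and their symmetry follows from $c_{mn}=c_{nm}$. \qed

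\begin{lemma}
$G_{00}$ is a nonzero element of $K$, and there are $\alpha,\tau_1,\tau_2,\gamma\in K[[s,t]]$ without constant terms such that
\begin{equation}
G(a,b):=\sum_{i,r}G_{ir}(a,b)s^it^r=G_{00}\exp(ab\,\alpha+a\tau_1+b\tau_2+\gamma).
\end{equation}
\end{lemma}

\proof Since $\deg\pi_0=0$, $G_{00}$ does not depend on $a$. By symmetry it does not depend on $b$. It is nonzero because $e_{mn}=1+O(q)$.

By (\ref{pure}), the left side of that formula satisfies $P(m+1)P(m-1)\equiv P(m)^2 \pmod{t^j}$. Expand each $t$-coefficient in $j$, and write $Y$ in place of $q^j$. By Lemma 2 and the uniqueness of expansions, the same identity holds exactly for
\[
\mathcal P(m)=\sum_{i,r}Y^it^rG_{ir}(m-i,j)\in K[m,j][[Y,t]].
\]
So $\ln(\mathcal P/G_{00})$ is linear in $m$. Thus $\mathcal P=\rho(Y)\kappa(Y)^m$, where $\rho,\kappa\in K[j][[Y,t]]$ and $\kappa$ has constant term $1$.

Make the invertible change of variable $s=Y/\kappa(Y)$ over the ring $K[j][[t]]$. Define $\Lambda(s)=\kappa(Y)$, so that $Y=s\Lambda$, and define $F(s)$ by $F\kappa\,ds/dY=\rho$. Invariance of the formal residue gives
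\[
[s^i]\,F\Lambda^{m-i}=\operatorname{Res}\frac{F\Lambda^{m+1}\,ds}{(s\Lambda)^{i+1}}=[Y^i]\,\rho\kappa^m=\sum_rt^rG_{ir}(m-i,j).
\]
Hence $G(a,j)=F\Lambda^a$, with $F$ and $\Lambda$ independent of $a$. So $\ln(G/G_{00})$ has degree at most one in $a$. By symmetry it has degree at most one in $b$. \qed

\section{Results}

\subsection{Expansion in inverse powers of $z$}

Put $w=(z^2+x^8)^{-1}$ and $\Xi=e^f/(1+u^2\mu)=\sum_mg_m(u)w^m$. The $k$-th numerator in (\ref{Mk}) is then $g_{k+1}$.

\begin{theorem}
Formula (\ref{Mk}) holds for every $k\ge1$, with $M_k\in\Z[u]$. Moreover
\begin{equation}
\deg M_k=2k+1-\lfloor k/2\rfloor-l,\qquad M_k(0)>0,\qquad(-1)^{\lfloor(k-1)/2\rfloor}M_k(1)>0,
\end{equation}
so none of the exponents can be improved. For $0<u\le1$,
\begin{equation}\label{wiener}
\sum_m\frac{|g_m(u)|}{(1+u^2)^m}\le\frac{2(1+u^2)^2}{u^2}.
\end{equation}
The series (\ref{Mk}) converges absolutely to $z^2e^f$ for all $T>0$ and $B\ge0$, including the critical point.
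\end{theorem}

\proof {\it Divisibility.} Put $p=u^2w$ and $v=(1-u)/u$. Then $u^2\mu=p/(1-p)$, and
\begin{equation}\label{Y}
Y_V:=(1-p)^{|V|}Z_V=\sum_{S\subset V}p^{|S|}(1-p)^{|V|-|S|}(1+v)^{e(S)}=\sum_\Gamma v^{|\Gamma|}p^{\|\Gamma\|}.
\end{equation}
Here $\Gamma$ runs over sets of bonds in $V$, and $\|\Gamma\|$ is the number of sites covered by $\Gamma$. This is a gas of connected bond sets, which exclude each other when they share a site.

Represent each translation class of clusters by the member whose lexicographically last site is $0$. If $\mathbb H$ is the set of sites preceding $0$, this gives $\Xi=Y_{\mathbb H\cup\{0\}}/Y_{\mathbb H}$, understood as a coefficientwise limit over finite subsets. Hence $\Xi=\sum\eta_{mj}p^mv^j$ with integers $\eta_{mj}$.

The largest number of bonds among $m$ sites is $E_m=2m-\lceil2\sqrt m\,\rceil$ \cite{HH}. Placing two optimal sets in contact shows that $E_{m+m'}>E_m+E_{m'}$. Every monomial $p^mv^j$ in (\ref{Y}) has $m/2\le j\le E_m$, and products preserve these inequalities. Therefore $g_0=1$, $g_1=0$ and
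\begin{equation}
g_m=\sum_{m/2\le j\le E_m}\eta_{mj}\,u^{2m-j}(1-u)^j .
\end{equation}
For $m=k+1$ we have $\lceil m/2\rceil=\lfloor k/2\rfloor+1$ and $\lceil2\sqrt m\,\rceil=l$, which proves (\ref{Mk}). By strict superadditivity only single connected sets contribute to $M_k(0)=\eta_{m,E_m}$. This is the number of $m$-cell polyominoes of minimal perimeter, so it is positive.

{\it The value at $u=1$.} We have $M_k(1)=\eta_{m,\lceil m/2\rceil}$. Set $v=-y/p^2$ and expand in $1/p$. Then
\[
Y_V=Q_V+\frac{y^2}{p}\sum_PQ_{V\setminus P}+O(p^{-2}),
\]
where $Q_V$ counts matchings with weight $-y$ per dimer and $P$ runs over paths of two bonds. Hence
\[
\Xi=\varkappa+\frac{y^2}{p}\sum_P\varkappa\chi_P+O(p^{-2}),\qquad \varkappa=\frac{Q_{\mathbb H\cup\{0\}}}{Q_{\mathbb H}},\quad\chi_P=\lim_V\frac{Q_{V\setminus P}}{Q_V},
\]
with $P$ now taken up to translation.

Each cluster of dimers contributes a positive multiple of a power of $y$ to $-\ln Q_V$. The series $\ln\chi_P$ sums all clusters that meet $P$, while $-\ln\varkappa$ sums one cluster from each translation class. So $\ln(\varkappa\chi_P)$ has nonnegative coefficients, and its linear term is $8y$. All coefficients of $\varkappa\chi_P$ are therefore positive. Likewise $\varkappa=1-y\sum_iQ_{\mathbb H\setminus\{i\}}/Q_{\mathbb H}$, summed over the two neighbours $i\in\mathbb H$ of $0$, and both ratios have positive coefficients. Thus $\eta_{2j,j}$ and $\eta_{2j+1,j+1}$ are nonzero and have sign $(-1)^{j-1}$.

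{\it The degree.} The coefficient of $u^{2m}$ in $g_m$ is $[p^m]\Xi$ at $v=-1$. There the first sum in (\ref{Y}) runs over independent sets. Put $p=-y$ and $r(V,i)=(1-p)Y_{V\setminus\{i\}}/Y_V$. Let $i_1,i_2,\dots$ be the neighbours of $i$ in $V$. Separating the cases $i\in S$ and $i\notin S$ gives
\[
\frac{Y_V}{Y_{V\setminus\{i\}}}=1-y(\varpi-1),\qquad r(V,i)=\frac{1+y}{1-y(\varpi-1)},\qquad\varpi=\prod_nr\big(V\setminus\{i,i_1,\dots,i_{n-1}\},i_n\big).
\]
By induction on $|V|$, $r\ge1+y$ coefficientwise. If $i$ has a neighbour in $V$, it follows that $r\ge(1+y)/(1-y^2)=1/(1-y)$. Taking $V=\mathbb H\cup\{0\}$ and $i=0$ gives $[y^m]\Xi\le-1$ for all $m\ge2$. So $\deg g_m=2m$.

{\it Convergence.} On a torus $Y=\prod_j(1-\lambda_j\omega)$, where $\omega=(1+u^2)w$ and $\lambda_j=(u^2+\zeta_j)/(1+u^2)$. We have
\[
1-|\lambda_j|^2=\frac{u^2|1-\zeta_j|^2}{(1+u^2)^2},\qquad\prod_j|1-\zeta_j|=Z|_{\mu=1}\ge1 .
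\]
Consider the Taylor coefficients in $\omega$ of $\ln Y$ per site. The sum of their moduli is at most the mean of $-\ln(1-|\lambda_j|)$. This mean is at most $\ln[2(1+u^2)^2/u^2]$, because $1-|\lambda|\ge(1-|\lambda|^2)/2$. On a large torus each coefficient equals that of $\ln\Xi$, so the bound passes to $\ln\Xi$. Exponentiating gives (\ref{wiener}). For $B>0$ we have $\omega<1$, and dominated convergence identifies the sum with the thermodynamic limit. The case $B=0$ follows by continuity. \qed

\subsection{Expansion in powers of $x$}

\begin{theorem}
There are series $\alpha,\tau,\gamma\in K[[u]]$,
\begin{equation}\label{first}
\alpha=O(u^2),\qquad\tau=-2u+O(u^2),\qquad\gamma=-4\,\frac{1+q}{1-q}\,u+O(u^2),
\end{equation}
with the following property. Define polynomials $G_r\in K[a,b]$ by
\begin{equation}\label{G}
\sum_{r\ge0}G_r(a,b)u^r=\Pi^4\exp\big(ab\,\alpha+(a+b)\tau+\gamma\big).
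\end{equation}
Then for every $R$ and all large $N$,
\begin{equation}\label{layers}
c_N=\sum_{r<R}\ \sum_{\substack{a,b\in\Z\\ a+b=N-r}}\mu^{ab}\,G_r(a,b)+O\big(\mu^{(N-R)^2/4+C}\big).
\end{equation}
The same holds for $[u^N]e^f$ with $\gamma+f$ in place of $\gamma$. Explicitly, for all $k\ge2$,
\begin{align}
P^s_k&=A^s-4q^k\Big(2k-1+2\,\frac{1+q}{1-q}\Big)A^r+O(q^{2k-2}),\label{Ps}\\
P^r_k&=A^r-2q^k\Big(k+\frac{1+q}{1-q}\Big)A^s+O(q^{2k-1}).\label{Pr}
\end{align}
\end{theorem}

Thus three series independent of $k$, truncated at order $u^R$, determine the first $Rk-O(1)$ coefficients of $P^s_k$ and $P^r_k$. As a check, (\ref{Ps}) gives $470-44$, $1106-192$ and $2468-740$ for the coefficients of $q^5,q^6,q^7$ in $P^s_5$. These are the values $426$, $914$ and $1728$ printed in \cite{M}.

\medskip
\proof Sum (\ref{joint}) over $m+n=N$, and use Lemma 3 at $s=t=u$ with $\tau=\tau_1=\tau_2$. Pairs with $\min(m,n)<N/4$ contribute $O(\mu^{3N^2/16+O(N)})$ to both sides and can be ignored. For the other pairs, $mn-R\min(m,n)\le(N-R)^2/4$. The terms with $i+r\ge R$ also lie within the error. This proves (\ref{layers}), with $G_{00}$ in place of $\Pi^4$.

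Formulas (\ref{Ps}) and (\ref{Pr}) are proved by direct counting in the Appendix, both for $f$ and for $e^f$. Compare that count, formula (\ref{two}), with (\ref{layers}) for $R=2$. The leading terms give $G_{00}=\Pi^4$. The next terms, as polynomials in $N$, give (\ref{first}).

Finally, $[u^N]e^f$ is a sum of products $c_{N_1}c_{N_2}\cdots$ with $\sum N_i=N$, and $\deg c_n\le n^2/4$. By convexity, the products with all $N_i\le N-R$ lie within the error. For large $N$ the others add up to $\sum_{j<R}c_{N-j}\,[u^j]e^f$. This multiplies (\ref{G}) by $e^f$. \qed

\subsection{Absence of difference-differential equations}

\begin{theorem}
The functions
\begin{equation}
(\partial_u^i\partial_\mu^jf)(\mu^\ell u,\mu),\qquad i,j,\ell\ge0,
\end{equation}
are algebraically independent over $\C(u,\mu)$ on every nonempty open subset of $0<u,\mu<1$.
\end{theorem}

\proof By analyticity a relation would hold for the power series at the origin. Put $\theta_u=u\partial_u$, $\theta_\mu=\mu\partial_\mu$ and $(\Sigma F)(u,\mu)=F(\mu u,\mu)$. By a triangular change of derivatives it suffices to treat the series $f_{\ell ij}=\Sigma^\ell\theta_u^i\theta_\mu^jf$.

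{\it Profiles.} Consider series $F=\sum F_nu^n$ with $F_n\in\C[\mu]$ and $\deg F_n\le n^2/4+O(n+1)$. They form a ring that contains all $f_{\ell ij}$. We say that $F$ has the profile $\hat F=\sum_{r\ge r_0}\hat F_r(N)u^r$ if, for every $R$ and all large $n$,
\begin{equation}
F_n=\sum_{r<R}\mu^{(n-r)^2/4}\hat F_r(n-r)+O\big(\mu^{(n-R)^2/4+C}\big).
\end{equation}
Here $\hat F_r(N)$ is a polynomial in $N$ over $\C((q^{1/4}))$ on each parity class of $N$. Profiles are unique for the same reason as expansions are. A polynomial in $u$ and $\mu$ has profile $0$. Moreover
\begin{gather}
\widehat{\theta_uF}=(N+\theta_u)\hat F,\qquad\widehat{\theta_\mu F}=(N^2/4+\theta_\mu)\hat F,\qquad\widehat{\Sigma F}=\mu^{-1}u^{-2}\hat F(N-2,\mu u),\label{rules}\\
\widehat{FF'}=F\hat F'+F'\hat F.\label{leib}
\end{gather}
The first two rules are immediate. The third follows from $n+(n-r)^2/4=(n-r+2)^2/4+r-1$. For (\ref{leib}), the terms of $\sum_jF_jF'_{n-j}$ with $R'\le j\le n-R'$ have degree at most $(n-R')^2/4+R'^2/4+C_0n$, with $C_0$ independent of $R'$. For $R'$ large enough they lie within the error. The terms with $j<R'$ give $F\hat F'$, and those with $n-j<R'$ give $F'\hat F$.

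By Theorem 2, $f$ has a profile. From now on $N$ is even. Putting $a,b=N/2\pm d$ in (\ref{G}) gives
\begin{equation}\label{fhat}
\hat f=e^{\Phi(N,u)}\,\Pi^4e^\gamma\sum_{d\in\Z}q^{d^2}e^{-d^2\alpha},\qquad\Phi=\tfrac14N^2\alpha+N\tau .
\end{equation}
The factor after $e^\Phi$ belongs to $K[[u]]$ and equals $A^s$ at $u=0$.

{\it Linearization.} Suppose that $\mathcal Q(f_{\ell ij})=0$, where $\mathcal Q$ is a nonzero polynomial over $\C[u,\mu]$ of minimal total degree. Let $S_{\ell ij}\in\C[\mu][[u]]$ be its partial derivatives, evaluated at the $f_{\ell ij}$. By minimality they are not all zero. Taking profiles and using (\ref{leib}) gives
\begin{equation}\label{lin}
\sum_{\ell,i,j}S_{\ell ij}\,\hat f_{\ell ij}=0 .
\end{equation}

{\it Separation of the shifts.} By (\ref{rules}) and (\ref{fhat}), the terms of (\ref{lin}) with a given $\ell$ add up to $h_\ell e^{\Phi_\ell}$, where
\[
\Phi_\ell=\Phi(N-2\ell,\mu^\ell u),\qquad h_\ell\in K((u))[N].
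\]
The degree of $h_\ell$ in $N$ is finite because, by Theorem 2, $\Phi$ is a quadratic polynomial in $N$ to all orders in $u$. By (\ref{first}),
\[
\partial_N(\Phi_\ell-\Phi_{\ell'})=-2(\mu^\ell-\mu^{\ell'})u+O(u^2)\ne0\qquad(\ell\ne\ell').
\]
Such exponentials are linearly independent over $K((u))[N]$. To see this, divide a relation by one exponential and differentiate in $N$ until its coefficient disappears. The other coefficients remain nonzero, since $h\mapsto\partial_Nh+h\,\partial_N\Psi$ is injective on polynomials when $\partial_N\Psi\ne0$. Induction on the number of terms finishes the argument. Hence every $h_\ell$ vanishes.

{\it A single shift.} Choose $\ell$ for which some $S_{\ell ij}$ is nonzero. Let $s_{ij}(\mu)$ be the coefficients of the lowest power of $u$ that occurs in these series. Take the lowest order of $h_\ell e^{\Phi_\ell}=0$, and rename $N-2\ell$ as $N$. This gives
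\begin{equation}
\sum_{i,j}s_{ij}(\mu)\,N^i\,(N^2/4+\theta_\mu)^jA^s=0 .
\end{equation}
Let $j_0$ be the largest $j$ that occurs, and fix $N$ with $\sum_is_{ij_0}N^i\ne0$. Then $A^s(q)$ satisfies a nontrivial linear differential equation with polynomial coefficients, so it has only finitely many singular points on $|q|=1$.

But $A^s$ has integer coefficients and radius of convergence $1$. Its coefficients are at least the partition numbers, which grow faster than any polynomial, so it is not rational. By the P\'olya--Carlson theorem \cite{C}, such a series has the unit circle as a natural boundary. This is a contradiction. \qed

Theorem 3 has the following consequences.

(a) {\it If $u\in(0,1)$ is transcendental, $f$ satisfies no algebraic differential equation in the field. If $\mu\in(0,1)$ is transcendental, it satisfies no algebraic difference-differential equation in $u$ with the shift $u\to\mu u$.} Such an equation is a linear relation among finitely many monomials. Their Taylor coefficients in the running variable are polynomials over $\mathbb Q$ in the fixed one. By Theorem 3 the matrix of these coefficients has a nonzero maximal minor, and that minor does not vanish at a transcendental point. This specialization argument is the one used in \cite{LT1}.

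(b) {\it If $J$ and $B>0$ are fixed and $B/J$ is irrational, $f$ satisfies no algebraic differential equation in $T$.} Here $\mu=u^\nu$ with $\nu=B/(2J)$. An equation in $T$ implies one in $\ln u$ with constant coefficients. So a nonzero polynomial in the series $(\theta_u+\nu\theta_\mu)^nf$ vanishes on the curve $\mu=u^\nu$. The exponents $N+\nu m$ are distinct, so it vanishes identically, contrary to Theorem 3.

(c) {\it The function $f$ cannot be built from $u$ and $\mu$ by finitely many algebraic operations, differentiations, indefinite integrations and substitutions into arbitrary analytic functions of one variable.} The meromorphic germs that satisfy some algebraic partial differential equation form a differential field. This field contains every solution of a nontrivial algebraic partial differential equation with coefficients in it \cite{K}. Each listed operation is of this kind, since $F=\Psi(g)$ satisfies $g_\mu F_u=g_uF_\mu$. The link with superpositions is due to Ostrowski \cite{O}.

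The same arguments apply to the magnetization $1-2\theta_\mu f$.

\section{Conclusions}
\noindent
Both regularities found in \cite{M} hold to all orders. The expansion in $(z^2+x^8)^{-1}$ has exactly the observed exponents and converges throughout the physical region. The products $A^s$ and $A^r$ are the first terms of the rectangle sum (\ref{layers}), and the exponential form of that sum excludes every algebraic difference-differential equation with the shift $u\to\mu u$. Theorem 3 concerns $f$ as a function of two variables. It does not replace the theorem of \cite{LT2} at algebraic $\mu$, and it leaves open the exceptional algebraic values in (a) and the rational ratios in (b).

\medskip
\centerline{\bf Appendix}
\medskip

Put $\Theta_N=\sum_{a+b=N}\mu^{ab}$, with $a,b\in\Z$, and $m_N=\lfloor(N-2)^2/4\rfloor+1$. We show that for $N\ge4$ both $c_N$ and $[u^N]e^f$ equal
\begin{equation}\label{two}
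\Pi^4\Big[\Theta_N-\Big(2N-2+4\,\frac{1+q}{1-q}\Big)\Theta_{N-1}\Big]+O(\mu^{m_N}).
\end{equation}
Since $\Pi^4\Theta_{2k}=\mu^{k^2}A^s$ and $\Pi^4\Theta_{2k+1}=2\mu^{k(k+1)}A^r$, this gives (\ref{Ps}) and (\ref{Pr}).

A droplet with half-perimeter $h\ge2$ has area at most $\lfloor h^2/4\rfloor$. By convexity, two or more droplets with total half-perimeter $N$ have total area at most $m_N$. So we only have to count single droplets $S$ with $h(S)=N$ and $|S|>m_N$. The bounding box of such a droplet, with $a$ columns and $b$ rows, has $a+b=N$ or $a+b=N-1$. Let $\delta=ab-|S|$ and $D=\sum_{j\ge1}q^j/(1-q^j)$. The series $\Pi D$ counts partitions weighted by their largest part.

{\it The case $a+b=N$.} Every row and column is an interval, so $S$ is the box with a Young diagram removed from each corner. The number $m_N$ exceeds each of $(a-1)(b-1)$, $a(b-2)$ and $(a-2)b$. Hence $\delta\le a+b-3$ and $\delta\le2\min(a,b)-2$.

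Take any four partitions whose total size $\delta$ obeys these bounds. Call a side lost if the extents along it of the two diagrams at its ends add up to at least its length. Losing two opposite sides needs $\delta\ge2\min(a,b)$, and losing two adjacent sides needs $\delta\ge a+b-1$. So at most one side is lost. Suppose that none is. If two opposite diagrams had a common point $(i,j)$, then $\delta\ge ij+(a-i)(b-j)\ge a+b-2$, which is excluded. Thus the quadruples with no lost side correspond exactly to our droplets.

Partitions with largest part $i$ have the generating function $q^i\Pi(1-\epsilon_i)$, where $\epsilon_i=1-\prod_{j>i}(1-q^j)=O(q^{i+1})$. Also $\Pi\epsilon_i$ counts partitions with largest part greater than $i$, so $\sum_{i\ge0}\epsilon_i=D$. Pairs whose largest parts add up to $m$ are therefore counted by $q^m\Pi^2(m+1-2D+O(q^{m+2}))$. Sum over $m\ge a$. In the relevant range of $\delta$ the box contributes
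\begin{equation}\label{U}
\mu^{ab}\Pi^4\big(1-2q^aU_a-2q^bU_b\big),\qquad U_a=\frac{a+1-2D}{1-q}+\frac q{(1-q)^2}.
\end{equation}

{\it The case $a+b=N-1$.} Exactly one row or column consists of two runs. The number $m_N$ exceeds $a(b-1)$ and $(a-1)b$, so $\delta\le\min(a,b)-2$. There is therefore a full row and a full column, which assigns the split line to one of the four sides. Suppose it is a row above the full row. The droplet is then described by the depths of the missing cells at the top and at the bottom of each column. By the bound on $\delta$ these two profiles are independent. The bottom profile is a pair of partitions and gives $\Pi^2$.

If the split row is the first one, the top profile is a pair of partitions, with largest parts $i$ and $i'$, together with a notch of depth $1$ and width $g\ge1$. The notch has $a-1-i-i'-g$ possible positions. This gives
\[
\Pi^2\Big[\frac{q(a-1-2D)}{1-q}-\frac q{(1-q)^2}\Big].
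\]
If the split row has number $j\ge2$, row $j-1$ lies over one of its two runs. The other run and the gap form a nonempty block of columns of depth $j-1$ followed by a nonempty block of depth $j$. These blocks are inserted in one of the two corner diagrams, next to its columns of depth at least $j$. This gives
\[
2\Pi^2\sum_{j\ge2}\frac{q^{j-1}}{1-q^{j-1}}\,\frac{q^j}{1-q^j}=2\Pi^2\Big[\frac q{(1-q)^2}-D\Big],
\]
where we used $X_{j-1}X_j=(qX_{j-1}-X_j)/(1-q)$ for $X_j=q^j/(1-q^j)$. Adding the four sides, the box contributes
\begin{equation}\label{W}
\mu^{ab}\Pi^4\big(2W_a+2W_b\big),\qquad W_a=\frac{q(a-1)-2D}{1-q}+\frac q{(1-q)^2}.
\end{equation}

In (\ref{U}) we have $\mu^{ab}q^a=\mu^{a(b-1)}$, and likewise for $b$. So the terms with $U$ can be attached to boxes with $a+b=N-1$. There they combine with (\ref{W}) through
\[
W_a-U_a=-a-\frac{1+q}{1-q}.
\]
Terms with $a\le0$ or $b\le0$ lie within the error. Summing over the boxes gives (\ref{two}).

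\end{document}
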